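\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Multiple Askey--Wilson polynomials: normality, explicit formulas and zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multiple orthogonal polynomials of Nuwacu and Van Assche, for $r$ Askey--Wilson weights that differ in one parameter $a_j$. For all complex parameters in the unit disk we determine exactly which multi-indices are normal, and we give a Rodrigues formula, single sums in place of the known $r$-fold sum, and strong asymptotics. We also find the type I polynomials and the nearest neighbor recurrence coefficients. We then decide whether the positive weights form an AT-system, as had been asserted. A perfect system of two weights always does. For $r\geq3$ and every $q$, there are perfect systems whose polynomials have non-real zeros. This happens for only finitely many multi-indices. Their size is bounded independently of $r$ when $|a_j|\leq 1/2$, and the constant $1/2$ is best possible.
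\end{abstract}

\section{Introduction}
In Section \ref{sec:map} we integrate a polynomial against the Askey--Wilson weight, regard the result as a function of one of the four parameters, and invert this mapping explicitly. Multiple orthogonality then amounts to prescribing the zeros of the image. Section \ref{sec:mop} uses this to obtain the normal indices and the type II polynomials (Section \ref{sec:II}), the type I polynomials (Section \ref{sec:I}), the recurrence relations (Section \ref{sec:rec}) and the asymptotic behavior (Section \ref{sec:asy}). Section \ref{sec:zeros} is about the zeros. We prove the AT property for two weights (Section \ref{sec:two}), disprove it for three weights (Section \ref{sec:three}), and find the sharp condition under which the zeros are eventually real, uniformly in the number of weights (Section \ref{sec:many}).

\subsection{Basic hypergeometric orthogonal polynomials}
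Throughout, $0<q<1$ and $x=(z+z^{-1})/2$, so that $x=\cos\theta$ when $z=e^{i\theta}$. Leading coefficients always refer to the variable $2x$. We write $(az^{\pm1};q)_n=(az,a/z;q)_n$. For $a\neq0$ this is a polynomial in $x$ of degree $n$ with leading coefficient $(-a)^nq^{\binom n2}$.

For complex $a,b,c,d$ in the open unit disk, the Askey--Wilson weight is
\[ w(\theta;a,b,c,d|q)=\frac{(z^{2},z^{-2};q)_\infty}{(az^{\pm1},bz^{\pm1},cz^{\pm1},dz^{\pm1};q)_\infty}, \]
and its integral is \cite{AW}
\begin{equation}\label{AWint}
\frac1{2\pi}\int_0^\pi w(\theta;a,b,c,d|q)\,d\theta=\frac{(abcd;q)_\infty}{(q,ab,ac,ad,bc,bd,cd;q)_\infty}.
\end{equation}
The continuous $q$-Hermite polynomials $H_n(x|q)$ satisfy \cite[\S14.26]{KLS}
\begin{gather}
\sum_{n=0}^\infty\frac{H_n(x|q)}{(q;q)_n}t^n=\frac1{(tz^{\pm1};q)_\infty},\label{Hgen}\\
\frac1{2\pi}\int_0^\pi H_n(x|q)H_m(x|q)\,(z^2,z^{-2};q)_\infty\,d\theta=\frac{(q;q)_n}{(q;q)_\infty}\delta_{n,m}.\label{Horth}
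\end{gather}
They are sums of $n+1$ powers of $z$ with $q$-binomial coefficients, so $|H_n|\leq(n+1)/(q;q)_\infty$ on $[-1,1]$. For $|z|=1$ define
\[ \Lambda_z[F]=\frac{z}{(qz^{-2};q)_\infty}\sum_{k=0}^\infty\frac{q^kF(q^kz)}{(q,qz^2;q)_k}. \]
A special case of the Andrews--Askey integral \cite[Eq.~(2.10.20)]{GR} says that, for $F(t)=1/(st;q)_\infty$ with $|s|<1$, one has $\Lambda_z[F]-\Lambda_{1/z}[F]=(z-z^{-1})/(sz^{\pm1};q)_\infty$. Comparing powers of $s$ gives the known moment representation (see \cite{IS})
\begin{equation}\label{Hmom}
(z-z^{-1})H_n(x|q)=\Lambda_z[t^n]-\Lambda_{1/z}[t^n].
\end{equation}

\subsection{Multiple orthogonal polynomials}
Let $a_1,\ldots,a_r,b,c,d$ lie in the open unit disk and put $w_j=w(\theta;a_j,b,c,d|q)$. For $\vec n\in\mathbb N^r$ we write $N=|\vec n|=n_1+\cdots+n_r$. A type II polynomial $P_{\vec n}$ has degree $N$, leading coefficient $1$, and satisfies
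\begin{equation}\label{orth}
\int_0^\pi P_{\vec n}(x)\,x^k\,w_j\,d\theta=0,\qquad 0\leq k<n_j,\quad 1\leq j\leq r.
\end{equation}
The index $\vec n$ is \emph{normal} if there is exactly one such polynomial, and the system is \emph{perfect} if all indices are normal. We speak of the \emph{positive case} when the $a_j$ are real and $b,c,d$ are real, or one is real and the other two are complex conjugates. In that case the weights are an \emph{AT-system} for $\vec n$ if the $N$ functions $x^kw_j$ in \eqref{orth} form a Chebyshev system on $(-1,1)$. This implies that $\vec n$ is normal and that $P_{\vec n}$ has $N$ simple zeros in $(-1,1)$; see \cite[Ch.~23]{Ismail}.

Beckermann, Coussement and Van Assche \cite{BCVA} constructed multiple Wilson polynomials and proved perfectness for the Wilson weights. Nuwacu and Van Assche \cite[Thm.~3.5]{NVA} constructed multiple Askey--Wilson polynomials for $a_j=q^{\alpha_j}$ with $\alpha_i-\alpha_j\notin\mathbb Z$. They obtained an $r$-fold sum by transforming the multiple little $q$-Jacobi polynomials of \cite{PoVA}. Uniqueness and the AT property are stated there without proof, and the Rodrigues formula and the nearest neighbor recurrence relations are left as open problems \cite[\S3.5 and \S4]{NVA}. Type I polynomials and recurrence coefficients have since been found for the multiple Hahn polynomials and their descendants \cite{BDFM,BDFMW}, but we know of no such results for Askey--Wilson weights.

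Several ideas below have earlier forms. Polynomials orthogonal to a weight taken at prescribed values of a parameter are the bi-orthogonal polynomials of Iserles and N{\o}rsett \cite{IN}. Prescribing the zeros of a Mellin transform is a familiar technique in multiple orthogonality; see, e.g., \cite{Wolfs}. Berg and Ismail \cite{BI} build the Askey--Wilson weight from generating functions such as \eqref{Hgen}.

\section{A mapping between polynomials}\label{sec:map}
Put $\sigma=bcd$. For a polynomial $f$ we define
\[ \widehat f(t)=\widehat f(t;b,c,d)=\frac1{2\pi}\int_0^\pi f(x)\,w(\theta;t,b,c,d|q)\,d\theta, \]
which is analytic for $|t|<1$. We also need
\[ E_N(t)=\frac{(\sigma q^Nt;q)_\infty}{(q,bt,ct,dt,bcq^N,bdq^N,cdq^N;q)_\infty}, \]
which is analytic and has no zeros in a neighborhood of $|t|\leq1$. By \eqref{AWint}, $\widehat1=E_0$.

\subsection{The raising operator}
Write $\breve f(z)=f(x)$ and $\varphi(z)=z^{-2}(1-az)(1-bz)(1-cz)(1-dz)$, where $a$ is any complex number. The Askey--Wilson raising operator \cite{AW} is
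\begin{equation}\label{R}
R_{a,b,c,d}f(x)=\frac{\varphi(1/z)\breve f(q^{-1/2}z)-\varphi(z)\breve f(q^{1/2}z)}{z-z^{-1}}.
\end{equation}
The numerator changes sign under $z\mapsto1/z$, so the result is a polynomial in $x$. Let $\epsilon_k$ be the elementary symmetric functions of $a,b,c,d$. If $f=f_0(2x)^n+f_1(2x)^{n-1}+\cdots$, then expansion at $z=\infty$ gives
\begin{multline}\label{top}
q^{n/2}R_{a,b,c,d}f=(1-\epsilon_4q^n)f_0\,(2x)^{n+1}\\
+\bigl[q^{1/2}(1-\epsilon_4q^{n-1})f_1-(\epsilon_1-\epsilon_3q^n)f_0\bigr](2x)^n+\cdots.
\end{multline}
Usually one integrates \eqref{R} against the weight with the same parameter $a$. We use an independent parameter $t$ instead.

\begin{proposition}\label{prop:raise}
If $g=R_{a,b,c,d}f$ and $|t|<q^{1/2}$, then
\[ \widehat g(t;b,c,d)=(t-a)\,\widehat f(q^{-1/2}t;q^{1/2}b,q^{1/2}c,q^{1/2}d). \]
\end{proposition}

\begin{proof}
Put $a'=q^{-1/2}a$ and $t'=q^{-1/2}t$. Let $W(z)$ and $\widetilde W(z)$ be the weights with parameters $(t,b,c,d)$ and $(t',q^{1/2}b,q^{1/2}c,q^{1/2}d)$, as functions of $z$. The function $W(z)/(z-z^{-1})$ is analytic on $|z|=1$. By the symmetry $z\mapsto1/z$, the two terms of \eqref{R} contribute equally, so
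\[ \widehat g(t)=-\frac1{2\pi i}\oint_{|z|=1}\frac{\varphi(z)W(z)}{z-z^{-1}}\,\breve f(q^{1/2}z)\,\frac{dz}z. \]
With $y=q^{1/2}z$ we have
\begin{align*}
-\frac{\varphi(z)W(z)}{z-z^{-1}}&=\frac{z^{-1}(1-az)\,(qz^2,z^{-2};q)_\infty}{(tz,t/z,bqz,b/z,cqz,c/z,dqz,d/z;q)_\infty}\\
&=q^{1/2}\,\frac{(1-a'y)(1-t'/y)}{y-y^{-1}}\,\widetilde W(y).
\end{align*}
The middle expression has no poles for $q^{1/2}\leq|y|\leq1$, so we may move the contour to $|y|=1$. Averaging over $y\mapsto1/y$ replaces the last fraction by $(t'-a')/2$, and the result follows.
\end{proof}

\begin{theorem}\label{thm:map}
Let $p(t)=\prod_{i=1}^N(t-t_i)$ with $t_i\in\mathbb C$, and put
\begin{equation}\label{Rod}
\Phi_p=q^{N(N-1)/4}R_1R_2\cdots R_N\,1,
\end{equation}
where $R_k$ is the operator \eqref{R} with parameters
\[ \bigl(q^{-(k-1)/2}t_k,\ q^{(k-1)/2}b,\ q^{(k-1)/2}c,\ q^{(k-1)/2}d\bigr). \]
Then $\Phi_p$ has degree at most $N$, its coefficient of $(2x)^N$ is $\ell_p=\prod_{i=1}^N(1-\sigma q^{N-1}t_i)$, and
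\begin{equation}\label{key}
\widehat{\Phi_p}(t)=p(t)E_N(t),\qquad |t|<1.
\end{equation}
Moreover, $f\mapsto\widehat f/E_N$ is a linear bijection of the space of polynomials of degree at most $N$. In particular, $\Phi_p$ does not depend on the order of the $t_i$.
\end{theorem}

\begin{proof}
We use induction on $N$; the case $N=0$ is \eqref{AWint}. Let a tilde refer to the $N-1$ points $q^{-1/2}t_2,\ldots,q^{-1/2}t_N$ and the parameters $q^{1/2}b,q^{1/2}c,q^{1/2}d$. Then
\begin{equation}\label{step}
\Phi_p=q^{(N-1)/2}R_{t_1,b,c,d}\widetilde\Phi,\qquad \widetilde E_{N-1}(q^{-1/2}t)=E_N(t).
\end{equation}
The value of $\ell_p$ follows from \eqref{top}. Proposition \ref{prop:raise} gives \eqref{key} for $|t|<q^{1/2}$, and analytic continuation gives it for $|t|<1$.

Finally, choose $N+1$ linearly independent monic polynomials $p$ of degree $N$. The corresponding $\Phi_p$ are independent by \eqref{key}. So $f\mapsto\widehat f/E_N$ takes a basis to a basis.
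\end{proof}

\subsection{The inverse mapping as a single sum}
The next formula extends to arbitrary $p$ the $q$-integral representation of the Askey--Wilson polynomials; compare \cite{IS}.

\begin{theorem}\label{thm:sum}
For $q^{1/2}<|z|<q^{-1/2}$ one has
\begin{equation}\label{half}
(z-z^{-1})\,\Phi_p(x)=\frac{h(z)-h(1/z)}{(bcq^N,bdq^N,cdq^N;q)_\infty},
\end{equation}
where
\begin{equation}\label{h}
h(z)=\frac{z\,(b/z,c/z,d/z;q)_\infty}{(qz^{-2};q)_\infty}\sum_{k=0}^\infty\frac{(bz,cz,dz;q)_k}{(q,qz^2;q)_k}\,(\sigma q^{N+k}z;q)_\infty\,q^k\,p(q^kz).
\end{equation}
\end{theorem}

\begin{proof}
Let $|z|=1$ and put
\[ g(x)=\frac{\Phi_p(x)}{(bz^{\pm1},cz^{\pm1},dz^{\pm1};q)_\infty},\qquad F(t)=(q;q)_\infty\,p(t)E_N(t)=\sum_{n=0}^\infty F_nt^n. \]
Insert \eqref{Hgen} in \eqref{key} and compare powers of $t$. By \eqref{Horth}, the coefficient of $H_n$ in the orthogonal expansion of $g$ is $F_n$. The $F_n$ decay geometrically, so $g=\sum F_nH_n$ uniformly on $[-1,1]$. Now \eqref{Hmom} gives
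\[ (z-z^{-1})g(x)=\Lambda_z[F]-\Lambda_{1/z}[F]. \]
Multiplying by the denominator of $g$ gives \eqref{half} on $|z|=1$. Both sides are analytic in the annulus.
\end{proof}

\section{Multiple Askey--Wilson polynomials}\label{sec:mop}
We call the $N$ numbers $a_jq^k$ ($0\leq k<n_j$, $1\leq j\leq r$) the \emph{nodes} of $\vec n$, and list them in any order as $t_1,\ldots,t_N$. Put
\[ \omega_n(t;a)=\prod_{k=0}^{n-1}(t-aq^k),\quad p_{\vec n}(t)=\prod_{j=1}^r\omega_{n_j}(t;a_j),\quad \ell_{\vec n}=\prod_{j=1}^r(a_j\sigma q^{N-1};q)_{n_j}. \]
Note that $\ell_{\vec n}=\ell_{p_{\vec n}}\neq0$. For $a\neq0$ we have
\begin{equation}\label{ratio}
\frac{\omega_n(q^kt;a)}{\omega_n(t;a)}=\frac{(qt/a;q)_k}{(q^{1-n}t/a;q)_k}.
\end{equation}

\subsection{Type II polynomials}\label{sec:II}

\begin{theorem}\label{thm:main}
Let $a_1,\ldots,a_r,b,c,d$ be arbitrary complex numbers in the open unit disk.
\begin{enumerate}
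\item The index $\vec n$ is normal if and only if
\begin{equation}\label{normal}
a_iq^k\neq a_jq^l\qquad\text{whenever } i\neq j,\ 0\leq k<n_i,\ 0\leq l<n_j.
\end{equation}
Thus the system is perfect if and only if $a_i\notin a_jq^{\mathbb Z}$ for all $i\neq j$.
\item For every $\vec n$, the Rodrigues formula
\begin{equation}\label{Pn}
P_{\vec n}=\ell_{\vec n}^{-1}\,q^{N(N-1)/4}R_1R_2\cdots R_N\,1
\end{equation}
gives a type II polynomial, and $\widehat{P_{\vec n}}=p_{\vec n}E_N/\ell_{\vec n}$.
\item If all $a_j\neq0$, then
\[ P_{\vec n}(x)=\frac{h(z)-h(1/z)}{(z-z^{-1})\,\ell_{\vec n}\,(bcq^N,bdq^N,cdq^N;q)_\infty}, \]
where $h$ is the meromorphic function
\begin{multline*}
h(z)=z^{N+1}\frac{(b/z,c/z,d/z,\sigma q^Nz;q)_\infty}{(qz^{-2};q)_\infty}\prod_{j=1}^r(a_j/z;q)_{n_j}\\
\times{}_{r+3}\phi_{r+2}\left(\left.\begin{array}{c}bz,\,cz,\,dz,\,qz/a_1,\ldots,qz/a_r\\ qz^2,\,\sigma q^Nz,\,q^{1-n_1}z/a_1,\ldots,q^{1-n_r}z/a_r\end{array}\right|q,q\right).
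\end{multline*}
\end{enumerate}
\end{theorem}

\begin{proof}
A polynomial $f$ satisfies the $n_j$ conditions for $w_j$ if and only if $\widehat f$ vanishes at the zeros of $\omega_{n_j}(t;a_j)$, counted with multiplicity. For $a_j\neq0$ this follows from
\begin{equation}\label{shift}
w(\theta;a_jq^k,b,c,d|q)=(a_jz^{\pm1};q)_k\,w_j.
\end{equation}
For $a_j=0$ it follows from \eqref{Hgen}, because the coefficient of $t^k$ in $w(\theta;t,b,c,d|q)$ is then $H_kw_j/(q;q)_k$.

By Theorem \ref{thm:map}, the solutions of \eqref{orth} of degree at most $N$ correspond bijectively to the common multiples of the $\omega_{n_j}(t;a_j)$ of degree at most $N$. One of these is $p_{\vec n}$, which proves part 2. The space of common multiples has dimension one exactly when the $r$ polynomials are pairwise coprime, that is, when \eqref{normal} holds. Otherwise there is a nonzero solution of degree less than $N$, and uniqueness fails. This proves part 1. Part 3 is Theorem \ref{thm:sum} together with \eqref{ratio}.
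\end{proof}

From now on $P_{\vec n}$ denotes the polynomial \eqref{Pn}, whether or not $\vec n$ is normal. By uniqueness, the polynomial of \cite[Thm.~3.5]{NVA} is a constant multiple of it. The choices $d=0$ and $c=d=0$ give the multiple continuous dual $q$-Hahn and multiple Al-Salam--Chihara polynomials.

\subsection{Type I polynomials}\label{sec:I}
In this subsection and the next, the system is perfect and all $a_j\neq0$. For $N\geq1$, the type I polynomials $A_{\vec n,j}$ have degree less than $n_j$, and $Q_{\vec n}=\sum_jA_{\vec n,j}w_j$ satisfies
\[ \frac1{2\pi}\int_0^\pi(2x)^kQ_{\vec n}\,d\theta=\delta_{k,N-1},\qquad 0\leq k\leq N-1. \]
They are unique because $\vec n$ is normal.

\begin{theorem}\label{thm:I}
For a node $t_i$ put
\[ \kappa(t_i)=\frac{\prod_{m\neq i}(1-\sigma q^{N-2}t_m)}{p_{\vec n}'(t_i)\,E_{N-1}(t_i)}. \]
Then for $n_j\geq1$ the polynomial $A_{\vec n,j}$ is the terminating series
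\[ \kappa(a_j)\,{}_{r+3}\phi_{r+2}\left(\left.\begin{array}{c}\{q^{1-n_i}a_j/a_i\}_{i=1}^r,\ a_j\sigma q^{N-2},\ a_jz,\ a_j/z\\ \{qa_j/a_i\}_{i\neq j},\ a_jb,\ a_jc,\ a_jd\end{array}\right|q,q\right). \]
\end{theorem}

\begin{proof}
Put $Q=\sum_i\kappa(t_i)\,w(\theta;t_i,b,c,d|q)$ and $p_i(t)=p_{\vec n}(t)/(t-t_i)$. The nodes are distinct, so the $\Phi_{p_i}$ form a basis of the polynomials of degree at most $N-1$. By \eqref{key},
\[ \frac1{2\pi}\int_0^\pi\Phi_{p_i}Q\,d\theta=\kappa(t_i)\,p'_{\vec n}(t_i)\,E_{N-1}(t_i)=\ell_{p_i}. \]
So integration against $Q$ extracts the coefficient of $(2x)^{N-1}$. By \eqref{shift}, we conclude that $Q=Q_{\vec n}$ and
\[ A_{\vec n,j}=\sum_{k<n_j}\kappa(a_jq^k)\,(a_jz^{\pm1};q)_k. \]
Letting $t\to a_j$ in \eqref{ratio} gives
\[ \frac{p'_{\vec n}(a_j)}{p'_{\vec n}(a_jq^k)}=\frac{q^k\prod_i(q^{1-n_i}a_j/a_i;q)_k}{(q;q)_k\prod_{i\neq j}(qa_j/a_i;q)_k}. \]
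The other factors of $\kappa(a_jq^k)/\kappa(a_j)$ give $(a_j\sigma q^{N-2};q)_k/(a_jb,a_jc,a_jd;q)_k$.
\end{proof}

\subsection{Nearest neighbor recurrence relations}\label{sec:rec}
Every perfect system satisfies relations \cite{VA}
\begin{equation}\label{NN}
2xP_{\vec n}=P_{\vec n+\vec e_k}+\beta_{\vec n,k}P_{\vec n}+\sum_{j:\,n_j\geq1}\alpha_{\vec n,j}P_{\vec n-\vec e_j},\qquad 1\leq k\leq r.
\end{equation}
Put $s_j=a_jq^{n_j}$, $[N]=(1-q^N)/(1-q)$ and
\[ \Gamma_N=(1-bcq^{N-1})(1-bdq^{N-1})(1-cdq^{N-1}). \]

\begin{theorem}\label{thm:rec}
The coefficients in \eqref{NN} are
\begin{multline*}
\alpha_{\vec n,j}=(1-q^{n_j})\,\Gamma_N\,\frac{\ell_{\vec n-\vec e_j}}{\ell_{\vec n}}\prod_{i\neq j}q^{n_i}\frac{s_j-a_i}{s_j-s_i}\\
\times\frac{(1-bs_j/q)(1-cs_j/q)(1-ds_j/q)}{(1-\sigma s_jq^{N-2})(1-\sigma s_jq^{N-1})}
\end{multline*}
and $\beta_{\vec n,k}=\delta_{\vec n}-\delta_{\vec n+\vec e_k}$, where
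\[ \delta_{\vec n}=-[N](b+c+d-\sigma q^{N-1})-\frac{\Gamma_N\,q^{2-N}}{(1-q)\sigma}\Biggl(1-\prod_{j:\,n_j\geq1}\frac{1-\sigma q^{N-2}a_j}{1-\sigma q^{N-2}s_j}\Biggr). \]
For $\sigma=0$ the last term is replaced by its limit $-\Gamma_N\sum_j[n_j]a_j$.
\end{theorem}

\begin{proof}
Multiply \eqref{NN} by $(2x)^{n_j-1}w_j$ and integrate. Only the left side and the term with $\alpha_{\vec n,j}$ survive. By orthogonality we may replace the powers of $2x$ by multiples of the polynomials in \eqref{shift}. With $\tau=s_j/q$ this gives
\[ \alpha_{\vec n,j}=-\frac{\widehat{P_{\vec n}}(q\tau)}{\tau\,\widehat{P_{\vec n-\vec e_j}}(\tau)}=-\frac{p_{\vec n}(q\tau)}{\tau\,p_{\vec n-\vec e_j}(\tau)}\cdot\frac{E_N(q\tau)}{E_{N-1}(\tau)}\cdot\frac{\ell_{\vec n-\vec e_j}}{\ell_{\vec n}}. \]
The first factor telescopes to $(1-q^{n_j})\prod_{i\neq j}q^{n_i}(s_j-a_i)/(s_j-s_i)$. The second is
\[ \frac{\Gamma_N(1-b\tau)(1-c\tau)(1-d\tau)}{(1-\sigma q^{N-1}\tau)(1-\sigma q^N\tau)}. \]

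For $\beta_{\vec n,k}$ it suffices to show that $\delta_{\vec n}$ is the coefficient of $(2x)^{N-1}$ in $P_{\vec n}$. By continuity we may assume $\sigma\neq0$. Put
\[ \mu=b+c+d-\sigma q^{N-1},\qquad B=\frac{\Gamma_Nq^{2-N}}{(1-q)\sigma},\qquad \lambda_i=\frac{1-\sigma q^{N-2}t_i}{1-\sigma q^{N-1}t_i}. \]
We claim that, whenever $\ell_p\neq0$, the coefficient of $(2x)^{N-1}$ in $\Phi_p/\ell_p$ is
\[ \delta=-[N]\mu-B(1-\lambda_1\cdots\lambda_N). \]
For $p=p_{\vec n}$ the product telescopes and gives $\delta_{\vec n}$.

The claim is trivial for $N=0$. In the notation of \eqref{step}, the induction hypothesis reads $q^{1/2}\widetilde\delta=-q[N-1]\mu-B(1-\lambda_2\cdots\lambda_N)$. For the parameters $(t_1,b,c,d)$ one has $\epsilon_1-\epsilon_3q^{N-1}=(1-\sigma q^{2N-2}t_1)\mu+t_1\Gamma_N$. So \eqref{top} gives
\[ \delta=\lambda_1q^{1/2}\widetilde\delta-\frac{(1-\sigma q^{2N-2}t_1)\mu+t_1\Gamma_N}{1-\sigma q^{N-1}t_1}. \]
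The claim now follows from the identities
\[ q[N-1]\lambda_1+\frac{1-\sigma q^{2N-2}t_1}{1-\sigma q^{N-1}t_1}=[N],\qquad \frac{t_1\Gamma_N}{1-\sigma q^{N-1}t_1}=B(1-\lambda_1).\qedhere \]
\end{proof}

\subsection{Asymptotic behavior}\label{sec:asy}
For $r=1$ the following asymptotic formula goes back to Ismail and Wilson \cite{IW}. Nothing is assumed about the relative size of $n_1,\ldots,n_r$. Put
\[ G_{\vec n}(z)=\frac{(b/z,c/z,d/z;q)_\infty}{(qz^{-2};q)_\infty}\prod_{j=1}^r(a_j/z;q)_{n_j}. \]

\begin{theorem}\label{thm:asy}
Fix $a_1,\ldots,a_r,b,c,d$ in the open unit disk and $1<\rho<q^{-1/2}$. As $N\to\infty$, uniformly in $\vec n$ and $z$,
\[ (1-z^{-2})z^{-N}P_{\vec n}(x)=\begin{cases}G_{\vec n}(z)-z^{-2N-2}G_{\vec n}(1/z)+O(q^N),&1\leq|z|\leq\rho,\\ G_{\vec n}(z)+O(\rho^{-2N}),&|z|\geq\rho.\end{cases} \]
\end{theorem}

\begin{proof}
For $\rho^{-1}\leq|z|\leq\rho$ and $k\geq1$,
\[ |p_{\vec n}(q^kz)|\leq\prod_{i=1}^N(q|z|+|t_i|)\leq(q|z|)^N\prod_{j=1}^r(-\rho|a_j|/q;q)_\infty. \]
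The coefficient of $q^kp(q^kz)$ in \eqref{h} is uniformly bounded on this annulus, and so is $G_{\vec n}$. The term $k=0$ equals $z^{N+1}G_{\vec n}(z)(\sigma q^Nz;q)_\infty$. Hence
\begin{equation}\label{hasy}
h(z)=z^{N+1}\bigl(G_{\vec n}(z)+O(q^N)\bigr).
\end{equation}
Both $\ell_{\vec n}$ and the denominator in \eqref{half} are $1+O(q^N)$, which gives the first line. Since $q<\rho^{-2}$, this also gives the second line on $|z|=\rho$. The maximum principle, applied on $\{|z|\geq\rho\}\cup\{\infty\}$, completes the proof.
\end{proof}

\section{Zeros}\label{sec:zeros}
In this section we are in the positive case.

\subsection{Two weights}\label{sec:two}
We use a tableau formula for supersymmetric Schur functions, due to Goulden and Greene \cite{GG} and Macdonald \cite[6th Variation]{Mac}. Let $(u_k)_{k\geq1}$ and $(v_k)_{k\geq1}$ be absolutely summable. Define $g_m$ by
\[ \sum_{m\geq0}g_my^m=\prod_{k\geq1}\frac{1-v_ky}{1-u_ky}, \]
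with $g_m=0$ for $m<0$. For a rectangular shape the formula reads
\begin{equation}\label{GG}
\det\bigl(g_{m_1+i-j}\bigr)_{i,j=1}^{m_2}=\sum_T\prod_{i=1}^{m_2}\prod_{j=1}^{m_1}\bigl(u_{T(i,j)}-v_{T(i,j)+j-i}\bigr).
\end{equation}
The sum is over all arrays $T$ of positive integers that increase strictly in $i$ and weakly in $j$. In the cited papers the variables are indexed by $\mathbb Z$; we have put those with index at most $0$ equal to zero.

\begin{theorem}\label{thm:two}
Let $r=2$ and $a_1,a_2\in(-1,1)$. The weights are an AT-system for $\vec n$ if and only if $\vec n$ is normal, that is, if and only if \eqref{normal} holds.
\end{theorem}

\begin{proof}
The AT property implies normality, so assume \eqref{normal} and put
\[ f(x)=\frac{w_2}{w_1}=\prod_{k=0}^\infty\frac{1-2a_1q^kx+a_1^2q^{2k}}{1-2a_2q^kx+a_2^2q^{2k}}. \]
By P\'olya's Wronskian criterion \cite[Ch.~XI]{KS}, it suffices to show that for all $m_1\leq n_1$ and $m_2\leq n_2$ the Wronskian of
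\[ 1,x,\ldots,x^{m_1-1},\ f,xf,\ldots,x^{m_2-1}f \]
does not vanish at any $\xi\in[-1,1]$.

Put $\psi(t)=2t/(1-2\xi t+t^2)$. This function is strictly increasing on $(-1,1)$, because its derivative is $2(1-t^2)/(1-2\xi t+t^2)^2$. We have
\[ \frac{f(\xi+y)}{f(\xi)}=\prod_{k\geq1}\frac{1-v_ky}{1-u_ky},\qquad u_k=\psi(a_2q^{k-1}),\quad v_k=\psi(a_1q^{k-1}). \]
Replace the powers of $x$ by powers of $x-\xi$. The Wronskian matrix at $\xi$ becomes block triangular, and its determinant is a positive multiple of the determinant in \eqref{GG}.

By the monotonicity of $\psi$, the factor in position $(i,j)$ on the right of \eqref{GG} has the sign of
\[ a_2q^{T(i,j)-1}-a_1q^{T(i,j)+j-i-1}=q^{T(i,j)-i}\,\bigl(a_2q^{i-1}-a_1q^{j-1}\bigr). \]
This is nonzero by \eqref{normal}, and its sign does not depend on $T$. So all terms of the sum are nonzero and have the same sign.
\end{proof}

Thus for a perfect system of two weights the zeros of $P_{\vec n}$ are simple and lie in $(-1,1)$. By \cite{HVA} they interlace with those of $P_{\vec n+\vec e_k}$. The parameters $a_1$ and $a_2$ may have opposite signs.

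\subsection{Three weights}\label{sec:three}

\begin{theorem}\label{thm:three}
Let $0<q<1$ be arbitrary and choose $n$ with $q^{n-1}\leq1/2$. There is a non-empty open set of parameters $(a_1,a_2,a_3,b,c,d)\in(0,1)^6$ for which the system is perfect and $P_{(n,n,2)}$ has non-real zeros. Such parameters also exist with $d=0$ and with $c=d=0$.
\end{theorem}

\begin{proof}
First take $c=d=0$, so that $E_N(t)=E(t)=1/(q,bt;q)_\infty$ and $\ell_p=1$. For $0<b\leq1$ let $S_b$ be the linear map from polynomials in $t$ to polynomials in $x$ given by
\[ S_b[(bt;q)_k]=(bz^{\pm1};q)_k,\qquad k\geq0. \]
For $b<1$, \eqref{AWint} shows that the transform of $S_b[y]$ is $yE$. Hence $\Phi_p=S_b[p]$. This remains true at $b=1$ by continuity, since \eqref{Rod} is a polynomial in all its parameters. The definition of $S_b$ gives
\begin{gather}
S_b[(1-bt)y]=(1-2bx+b^2)S_{bq}[y],\label{S1}\\
S_b[t]=2x-b,\qquad S_1[y](1)=y(1).\label{S1b}
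\end{gather}

Next, \eqref{shift} with $k=1$ gives $2t\,\widehat{xf}(t)=(1+t^2)\widehat f(t)-\widehat f(qt)$ for every polynomial $f$. Take $f=S_b[ty]$ and use $E(qt)=(1-bt)E(t)$. Since the transform is injective,
\[ 2x\,S_b[ty]=S_b[(1+t^2)y]-q\,S_b[(1-bt)y(qt)]. \]
At $x=1$, using \eqref{S1}, this becomes
\begin{equation}\label{S2}
S_b[(t-1)^2y](1)=q(1-b)^2S_{bq}[y(qt)](1),\qquad 0<b<1.
\end{equation}
Write $\omega_m=\omega_m(t;1)$. Because $\omega_m(qt;1)=(qt-1)q^{m-1}\omega_{m-1}$, it follows from \eqref{S2} that
\[ S_b[\omega_m^2y](1)=q^{2m-1}(1-b)^2S_{bq}[\omega_{m-1}^2\,y(qt)](1). \]
Applying this $n$ times gives, with a constant $C>0$,
\begin{equation}\label{neg}
S_q[\omega_n^2\,(t-q)](1)=C\,S_{q^{n+1}}[q^nt-q](1)=C\,(2q^n-q^{2n+1}-q)<0.
\end{equation}

For $0\leq a\leq1$ consider
\[ f_a=S_1\bigl[\omega_n(t;a)^2\,\omega_2(t;a)\bigr]. \]
This is the polynomial \eqref{Pn} for $\vec n=(n,n,2)$ at the parameter point $(a,a,a,1,0,0)$. It has degree $2n+2$ and leading coefficient $1$, and it has three further properties.
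\begin{itemize}
\item All zeros of $f_0$ lie in $[-1,1]$, because $f_0$ is the limit as $b\to1$ of the ordinary orthogonal polynomials for the positive weights $w(\theta;0,b,0,0|q)$.
\item $f_a(1)>0$ for $0\leq a<1$, by \eqref{S1b}.
\item By \eqref{S1}, $f_1=2(x-1)S_q[\omega_n^2\,(t-q)]$. By \eqref{neg}, $f_1$ is negative just to the right of $x=1$. So $f_a$ has a zero in $(1,\infty)$ when $a$ is close to $1$.
\end{itemize}
Suppose that every $f_a$ with $0<a<1$ had only real zeros. Its largest zero would then be continuous in $a\in[0,1)$, at most $1$ at $a=0$, never equal to $1$, and greater than $1$ for some $a$. This is impossible. So some $f_a$ with $0<a<1$ has non-real zeros.

Non-real zeros persist in a neighborhood of $(a,a,a,1,0,0)$. In a small enough neighborhood, every point with $b<1$ and distinct $a_1,a_2,a_3$ gives a perfect system, by Theorem \ref{thm:main}.
\end{proof}

Adding weights with $n_j=0$ gives counterexamples for every $r\geq3$. So the AT property stated in \cite[\S4]{NVA} is true for $r=2$ and false for $r\geq3$, for each of the three families considered there. Kozhan and Vaktn\"as \cite{KV} remark that the known multiple analogues of the classical orthogonal polynomials come from Angelesco, AT or Nikishin systems. These all have real zeros, so the perfect systems of Theorem \ref{thm:three} belong to none of these classes.

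\subsection{Any number of weights}\label{sec:many}
Without the AT property we count zeros by a winding number.

\begin{proposition}\label{prop:wind}
Let $f$ be a polynomial of degree at most $N$ such that $(z-z^{-1})f(x)=u(z)-u(1/z)$ for $|z|=1$. Suppose that $u$ is continuous and nonzero on the unit circle, satisfies $u(\bar z)=\overline{u(z)}$, and has winding number $N+1$. Then $f$ has $N$ simple zeros in $(-1,1)$.
\end{proposition}

\begin{proof}
We have $f(\cos\theta)\sin\theta=\operatorname{Im}u(e^{i\theta})$. On $[0,\pi]$ a continuous argument of $u(e^{i\theta})$ starts at a multiple of $\pi$ and increases in total by $(N+1)\pi$. So $f\not\equiv0$, and $f$ vanishes at the $N$ distinct points where the argument first reaches the intermediate multiples of $\pi$.
\end{proof}

\begin{theorem}\label{thm:finite}
For any $r$ and any parameters in the positive case, $P_{\vec n}$ has $N$ simple zeros in $(-1,1)$ for all but finitely many $\vec n$.
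\end{theorem}

\begin{proof}
On $|z|=1$ the function $G_{\vec n}$ has winding number $0$ and is bounded away from zero, uniformly in $\vec n$. By \eqref{hasy}, $h$ has winding number $N+1$ for large $N$. Now apply Proposition \ref{prop:wind} to \eqref{half}.
\end{proof}

The size of the exceptional indices can be bounded independently of $r$ precisely up to the value $1/2$ of the parameters.

\begin{theorem}\label{thm:half}
Let $0<q<1$.
\begin{enumerate}
\item There is a number $N_0(q)$, depending only on $q$, with the following property. If $|a_j|\leq1/2$ for all $j$, and either $N\geq N_0(q)$ or $q^{N-1}>1/4$, then $P_{\vec n}$ has $N$ simple zeros in $(-1,1)$. For $q\leq1/15$ one can take $N_0(q)=1$.
\item Fix $b,c,d$ and $a\in(1/2,1)$. For infinitely many $r$, the polynomial $P_{(1,\ldots,1)}$ has non-real zeros for all $(a_1,\ldots,a_r)$ in a neighborhood of $(a,\ldots,a)$.
\end{enumerate}
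\end{theorem}

\begin{proof}
For part 1, let $|z|=1$, $N\geq1$ and $p=p_{\vec n}$. Write $h=h_0(1+\eta)$, where $h_0$ is the term $k=0$ of \eqref{h}. Then $h_0$ has winding number $N+1$, and
\[ |\eta(z)|\leq C_q\sum_{k=1}^\infty q^k\left|\frac{p(q^kz)}{p(z)}\right|,\qquad C_q=\frac{(-1;q)_\infty^3}{(q;q)_\infty^3}. \]
For real $|t|\leq1/2$ and $0\leq s\leq1$ we have $|z-t|\leq3/2$ and
\[ |z-t|^2-|sz-t|^2=(1-s)(1+s-2t\cos\theta)\geq s(1-s). \]
Therefore
\[ |\eta(z)|\leq C_q\sum_{k=1}^\infty q^k\bigl(1-\tfrac49q^k(1-q^k)\bigr)^{N/2}. \]
The right side depends only on $q$ and $N$, and it tends to $0$ by dominated convergence. Once it is less than $1$, Proposition \ref{prop:wind} applies. If $q\leq1/15$, then $q/(1-q)\leq1/14$, $(-q;q)_\infty\leq14/13$ and $(q;q)_\infty\geq13/14$. So $|\eta|\leq\frac8{14}\left(\frac{14}{13}\right)^6<1$ for every $N\geq1$.

If $q^{N-1}>1/4$, then all parameters of the operators $R_k$ in \eqref{Pn} lie in the open unit disk. Suppose a real polynomial $f$ of degree $m$ has all its zeros in $(-1,1)$. Then $u(z)=\varphi(1/z)\breve f(q^{-1/2}z)$ has winding number $m+2$. By \eqref{R} and Proposition \ref{prop:wind}, $R_kf$ has $m+1$ simple zeros in $(-1,1)$. Induction completes the proof of part 1.

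For part 2, let $f_N=\Phi_p/\ell_p$ with $p=(t-a)^N$, and note that $\ell_p\to1$. By continuity it suffices to show that $f_N$ has non-real zeros for infinitely many $N$.

Choose $z_0=e^{i\theta_0}$ with $0<\theta_0<\pi$ such that $x_0=\cos\theta_0>1/(2a)$. This means that $z_0^{\pm1}$ lie in the disk $|t-a|<a$. For $z$ near $z_0$, all the points $q^kz^{\pm1}$ lie in this disk as well. So Theorem \ref{thm:sum} gives, for a small fixed $y>0$,
\begin{equation}\label{upper}
f_N(x_0+iy)=O(a^N).
\end{equation}
Replacing $(\sigma q^{N+k}z;q)_\infty$ by $1+O(q^N)$ in \eqref{h}, we also find
\[ h(z_0)-h(1/z_0)=\sum_\tau c_\tau(\tau-a)^N+O(q^Na^N). \]
Here $\tau$ runs over the distinct points $q^kz_0^{\pm1}$. The $c_\tau$ are nonzero, absolutely summable and independent of $N$.

The generating function of the sum over $\tau$ is $\sum_\tau c_\tau/(1-(\tau-a)s)$. It is analytic for $|s|<1/a$ and meromorphic on $\mathbb C\setminus\{-1/a\}$, with poles accumulating at $-1/a$. Its radius of convergence is therefore exactly $1/a$. Hence $|f_N(x_0)|^{1/N}\to a$ along a subsequence.

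If all zeros $\xi_1,\ldots,\xi_N$ of $f_N$ are real, then the superadditivity of the geometric mean gives
\[ |f_N(x_0+iy)|^{2/N}=\prod_{m=1}^N\bigl(4(x_0-\xi_m)^2+4y^2\bigr)^{1/N}\geq|f_N(x_0)|^{2/N}+4y^2. \]
For large $N$ in the subsequence this contradicts \eqref{upper}.
\end{proof}

\section{Concluding remarks}
The two problems named at the end of \cite{NVA}, the Rodrigues formula and the nearest neighbor recurrence relations, are solved by Theorems \ref{thm:main} and \ref{thm:rec}. Theorems \ref{thm:two} and \ref{thm:three} show that, for every $q$, two is the largest number of weights for which the zeros are always real.

One natural statement is proved here only in part: that for $|a_j|\leq1/2$ the zeros are real and simple for \emph{every} $r$ and \emph{every} multi-index. Theorem \ref{thm:half} proves this for $q\leq1/15$ and shows that for no $q$ can the constant $1/2$ be increased. For $q>1/15$ it leaves open the finitely many degrees $N<N_0(q)$ with $q^{N-1}\leq1/4$. We expect the statement to hold for these degrees too, but we have no proof.

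\end{document}
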